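\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fDG}{f_{\mathcal{DG}}}
\newcommand{\fUDG}{f_{\mathcal{UDG}}}
\newcommand{\fSEG}{f_{\mathcal{SEG}}}
\DeclareMathOperator{\sgn}{sgn}

\title{Integer realizations of disk and segment graphs:\\ bounded bandwidth and larger exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and M\"uller proved that a grid of side $2^{2^{\Theta(n)}}$ is necessary and sufficient for realizing all disk graphs, unit disk graphs or segment graphs on $n$ vertices. We strengthen the three lower bounds in two ways. First, they hold already for graphs of bounded bandwidth, and hence of bounded degree and bounded pathwidth. There is even a unit disk graph of bounded bandwidth that needs such a grid when arbitrary radii are allowed. Second, for unrestricted graphs we raise the lower bound for unit disk graphs from $2^{2^{n/57-O(1)}}$ to $2^{2^{n-O(1)}}$, we prove the same bound for disk graphs, and for segment graphs we raise the top exponent from $n/78$ to $n/5$. The main tool is an approximate rigidity theorem for intersection graphs.
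\end{abstract}

\section{Introduction and statement of results}

This paper is about the precision needed to write down disks or segments with a prescribed intersection graph. Spinrad~\cite{Spinrad} and Van Leeuwen and Van Leeuwen~\cite{LL} asked whether polynomially many bits suffice for (unit) disk graphs. McDiarmid and M\"uller~\cite{MM} showed that they do not: in the worst case the integers involved have size $2^{2^{\Theta(n)}}$. They proved the same for segment graphs, where Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM} had obtained the lower bound $2^{2^{\Omega(\sqrt n)}}$. Goodman, Pollack and Sturmfels~\cite{GPS} had found this phenomenon for order types, and Kang and M\"uller~\cite{KangM} found it for unit balls in higher dimensions.

The graphs of~\cite{MM} encode a line arrangement. They have vertices of linear degree, and they spend dozens of vertices on each squaring of the required precision. We show that neither feature is necessary.

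The closest work on sparse graphs that we know concerns recognition. Schaefer~\cite{Schaefer} proved that recognizing segment graphs remains complete for the existential theory of the reals when the degree is bounded. Lubiw and Schaefer~\cite{LS} proved the same completeness for contact graphs of unit disks, where an edge imposes an equation rather than an inequality. We know of no earlier doubly exponential lower bound for (unit) disk graphs of bounded degree, or for segment graphs of bounded bandwidth, and of no earlier improvement of the exponents of~\cite{MM}.

\subsection{Statement of results}

Disks are open, segments are closed, and a \emph{unit disk} has diameter one. An indexed family of sets \emph{realizes} its intersection graph. A disk is \emph{integer} if its centre is in $\Z^2$ and its radius is an integer. A segment is \emph{integer} if its endpoints are in $\Z^2$.

Following~\cite{MM}, let $\fDG(G)$ be the least $M$ such that the disk graph $G$ is realized by integer disks inside $[-M,M]^2$. Define $\fUDG(G)$ in the same way with integer disks of a common radius, and $\fSEG(G)$ with integer segments. Let $\fDG(n)$, $\fUDG(n)$ and $\fSEG(n)$ be the maxima over the $n$-vertex graphs of the respective class. The main result of~\cite{MM} is that all three are $2^{2^{\Theta(n)}}$.

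A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered $1,\dots,n$ so that adjacent vertices get numbers differing by at most $b$. Its degrees are then at most $2b$ and its pathwidth is at most $b$.

\begin{theorem}\label{thm:bwD}
There is a constant $b$ and a sequence of $n$-vertex unit disk graphs $G_n$ of bandwidth at most $b$ such that
$\fUDG(G_n)\ge\fDG(G_n)=2^{2^{\Omega(n)}}$.
\end{theorem}

\begin{theorem}\label{thm:bwS}
There is a constant $b$ and a sequence of $n$-vertex segment graphs $G_n$ of bandwidth at most $b$ such that $\fSEG(G_n)=2^{2^{\Omega(n)}}$.
\end{theorem}

By the upper bounds of~\cite{MM}, both theorems are best possible up to the implied constant. The proofs use compactness and give no explicit value of $b$.

We next consider the implied constant for unrestricted graphs. For $k$ squarings, the constructions in~\cite{MM} use $57k+O(1)$ unit disks, $78k+O(1)$ segments, or a much larger multiple of $k$ arbitrary disks. They therefore give $\log\fUDG(n)=\Omega(2^{n/57})$ and $\log\fSEG(n)=\Omega(2^{n/78})$, where both bases are below $1.013$. With disks, a single vertex per squaring turns out to be enough.

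\begin{theorem}\label{thm:UDG}
$\Omega(2^n)\le\log\fUDG(n)\le 9^{n+o(n)}$.
\end{theorem}

\begin{theorem}\label{thm:DG}
$\Omega(2^n)\le\log\fDG(n)\le 27^{n+o(n)}$.
\end{theorem}

\begin{theorem}\label{thm:SEG}
$\Omega(2^{n/5})\le\log\fSEG(n)\le 81^{n+o(n)}$.
\end{theorem}

The upper bounds are routine consequences of an estimate of Jeronimo, Perrucci and Tsigaridas~\cite{JPT}. We include them to show how much room is left; we do not determine the true bases.

As noted in~\cite{MM}, clearing denominators turns a rational realization of total bit size $s$ into an integer realization with entries at most $2^s$. Hence:

\begin{corollary}
Some $n$-vertex (unit) disk graphs need $\Omega(2^n)$ bits in every rational realization. In each of the three classes, some graphs of bounded bandwidth need $2^{\Omega(n)}$ bits.
\end{corollary}

\subsection{Overview of the paper and of the proofs}

Section~\ref{sec:contacts} studies objects close to a touching pair. Its main observation is that two clusters of diameter $\eps$ that meet in an alternating pattern must touch to within $O(\eps^2)$.

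To use such local facts we must know roughly what every realization looks like. In section~\ref{sec:rigid} we prove that a finite \emph{background} of extra objects pins down any finite configuration to any fixed accuracy, up to a M\"obius map, a similarity or an affine map. This is in the spirit of the Beckman--Quarles theorem~\cite{BQ}. For disks we derive it from the uniqueness of the hexagonal circle packing~\cite{RS,Schramm}. For segments we derive it from the analogous theorem of Goaoc and Padrol~\cite{GP} on order types.

In section~\ref{sec:bw} we place clusters along a strip so that each cluster is quadratically smaller than some of its predecessors. This proves Theorems~\ref{thm:bwD} and~\ref{thm:bwS}. The idea of replacing the elements of a degenerate configuration by clusters at widely separated scales comes from the theory of oriented matroids~\cite{JMSW,Shor}, and it is also used in~\cite{MM}.

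In sections~\ref{sec:UDG}--\ref{sec:SEG} a sequence of objects instead winds around a single triangle, so that one background serves all the steps. The upper bounds are proved in section~\ref{sec:ub}.

\section{Contacts}\label{sec:contacts}

We work in three settings: arbitrary disks, disks of a common radius, and segments. The \emph{admissible maps} are, respectively, the M\"obius maps, the similarities and the invertible affine maps. They may reverse orientation. An \emph{object} is a disk or a segment of positive length, and closeness of objects refers to the Hausdorff distance. When we say that a M\"obius image of a disk is close to a disk, this includes that it is itself a disk.

A \emph{contact} is a pair of objects of one of the following two kinds.
\begin{itemize}
\item Two externally tangent disks. The \emph{parameter} of a disk is the pair (centre, radius) $\in\R^3$. The \emph{gap} between disks $(c,r)$ and $(c',r')$ is $g=\norm{c-c'}-r-r'$.
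\item Two non-parallel segments, a \emph{pin} and a \emph{rail}, such that one endpoint of the pin, its \emph{tip}, is interior to the rail. The parameter of a segment close to the pin is its tip. The parameter of a segment close to the rail describes its line, by the direction and the signed distance from the midpoint of the rail. The gap $g$ is the signed distance from the tip to the line, counted positive on the side of the other end of the pin.
\end{itemize}
Near a contact, $g$ is a smooth function of the two parameters. The objects meet if $g<0$ and are disjoint if $g>0$. If $g=0$ then disks are disjoint and segments meet. We write $\norm{u-v}$ for the distance between the parameters of $u$ and $v$. The letter $C$ denotes positive constants that may change from line to line.

In the next three lemmas $(x,y)$ is a fixed contact, in either order, and ``near'' means within a sufficiently small fixed distance.

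\begin{lemma}\label{lem:grid}
Let $u,v,v'$ be integer objects in $[-M,M]^2$ such that $u$ meets exactly one of $v,v'$. If $T$ is admissible, $Tu$ is near $x$ and $Tv,Tv'$ are near $y$, then $\norm{Tv-Tv'}\ge 1/(CM^2)$.
\end{lemma}

\begin{proof}
The gaps $g(Tu,Tv)$ and $g(Tu,Tv')$ have weakly opposite signs and are not both zero. So we may assume $0<|g(Tu,Tv)|\le C\norm{Tv-Tv'}$.

For two disks put $J=(\norm{c-c'}^2-(r+r')^2)/(rr')$. This is a function of their inversive distance, so it is M\"obius invariant. For a pin and a rail, let $J$ be the area of the triangle spanned by the rail and the tip, divided by the area of the triangle spanned by the rail and the other end of the pin. This is affinely invariant. In both cases $|J|$ is within a constant factor of $|g|$ near the contact. Finally, $J(u,v)$ is a non-zero rational number with denominator at most $4M^2$.
\end{proof}

\begin{lemma}\label{lem:product}
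Let $u,w$ be near $x$ and let $y',y''$ be near $y$. If $u$ meets $y'$ but not $y''$, and $w$ meets $y''$ but not $y'$, then
\[ |g(u,y')|\le C\,\norm{u-w}\,\norm{y'-y''}. \]
\end{lemma}

\begin{proof}
All four terms of $-g(u,y')+g(u,y'')+g(w,y')-g(w,y'')$ are non-negative. Their sum is a mixed second difference of a smooth function, so it is at most $C\norm{u-w}\norm{y'-y''}$.
\end{proof}

\begin{lemma}\label{lem:alt}
Suppose that $x,y$ are unit disks or segments. There are objects of the same kind, $w$ arbitrarily close to $x$ and $y',y''$ arbitrarily close to $y$, with
\begin{equation}\label{eq:alt}
g(x,y')<0<g(x,y''),\qquad g(w,y'')<0<g(w,y').
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ be small. For unit disks centred at $(0,0)$ and $(0,1)$, centre $w,y',y''$ at $(t,0),(0,h),(t,h)$, where $h=\sqrt{1-t^2/2}$.

For segments, put the tip at the origin, the rail on the horizontal axis and the pin above it. The gap between a tip $(\xi_1,\xi_2)$ and a line with slope and intercept $(\alpha,\beta)$ has the sign of $\xi_2-\alpha\xi_1-\beta$. If $x$ is the pin, give $w$ the tip $(t,0)$, and give $y',y''$ the lines $(-2t,t^2)$ and $(2t,-t^2)$. If $x$ is the rail, give $w$ the line $(t,0)$, and give $y',y''$ the tips $(-2t,-t^2)$ and $(2t,t^2)$.
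\end{proof}

\section{Rigid backgrounds}\label{sec:rigid}

A pair of objects is \emph{stable} if small perturbations do not change whether they meet. All our lower bounds rest on the following result.

\begin{theorem}\label{thm:rigid}
In each of the three settings, let $X$ be a finite set of objects and let $\eta>0$. There is a finite family $\B$ of unit disks (in the third setting, of segments), each forming a stable pair with each member of $X$, with the following property.

For every realization $(\tilde B:B\in\B)$ of the intersection graph of $\B$ in the given setting, there is an admissible map $T$ such that, whenever $x\in X$ and $\tilde x$ is a disk (respectively a segment) with
\begin{equation}\label{eq:same}
\tilde x\cap\tilde B\ne\emptyset\iff x\cap B\ne\emptyset\qquad\text{for all }B\in\B,
\end{equation}
the image $T\tilde x$ is within $\eta$ of $x$.
\end{theorem}

We call $\B$ an \emph{$\eta$-background} for $X$, and $T$ a \emph{normalization}. By stability, all objects sufficiently close to $x\in X$ have the same neighbours in $\B$ as $x$. So we may add any number of such objects to $\B$, and in every realization of the resulting graph one map $T$ brings each of them to within $\eta$ of its $x$.

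\subsection{Disks}

We identify the plane with $\C$, and $\C\cup\{\infty\}$ with the unit sphere in $\R^3$, so that disks become spherical caps. Let $D_p$ be the unit disk with centre $p$, and let $\Lambda=\Z+\Z\exp(\pi\ii/3)$ be the triangular lattice. We need two known results.

\begin{lemma}[Springborn~\cite{Springborn}]\label{lem:centre}
For any three or more distinct points on the unit sphere there is a M\"obius map such that their images have sum zero in $\R^3$.
\end{lemma}

\begin{theorem}[Rodin and Sullivan~\cite{RS}, Schramm~\cite{Schramm}]\label{thm:hex}
Let $(K_p:p\in\Lambda)$ be pairwise disjoint open caps such that $K_p,K_q$ are tangent exactly when $|p-q|=1$. Then some M\"obius map sends $D_p$ to $K_p$ for all $p\in\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for disks]
We begin with arbitrary radii. Let $\Omega$ be the set of $p\in\C$ such that $D_p$ is not externally tangent to a member of $X$. It is the complement of finitely many circles. Suppose that for every finite $Q\subseteq\Omega$ the family $(D_p:p\in Q)$ fails, and let $(\phi_Q(p):p\in Q)$ be a realization that has no normalization.

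Fix $a_1,\dots,a_5\in\Omega$ at mutual distances greater than $10$, and consider only sets $Q$ containing them. Choose a point in each of the five disjoint disks $\phi_Q(a_j)$, and let $N_Q$ be the map that Lemma~\ref{lem:centre} gives for these points.

Describe a cap by its spherical centre and radius $(c,\rho)$, a point of the compact space $S^2\times[0,\pi]$. The sets $Q$ are directed by inclusion. By Tychonoff's theorem there is a subnet along which $N_Q\phi_Q(p)$ converges to some $\phi(p)=(c_p,\rho_p)$ for every $p\in\Omega$. Writing $d$ for spherical distance, we have
\begin{equation}\label{eq:limit}
\begin{array}{ll}
d(c_p,c_q)\le\rho_p+\rho_q&\text{ if }|p-q|<1,\\
d(c_p,c_q)\ge\rho_p+\rho_q&\text{ if }|p-q|\ge1.
\end{array}
\end{equation}

\emph{Step 1: $0<\rho_p<\pi$ for all $p$.}
If $\rho_p=\pi$ then $\rho_q=0$ for distant $q$, so it is enough to exclude radius zero. Suppose that $Z=\{p\in\Omega:\phi(p)=(z,0)\}$ is non-empty for some $z$. Let $W$ be the set of points of $\Omega\setminus Z$ at distance less than $1$ from $Z$. For $q\in W$, by~\eqref{eq:limit}, the cap $\phi(q)$ has positive radius and has $z$ in its closure. Three such open caps cannot be pairwise disjoint. Hence $W$ contains no three points at mutual distances at least $1$, and so $W$ is covered by two closed disks of radius $1$. Let $O$ be the complement of these two disks.

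For $p\in Z$, the three points at distance $0.9$ from $p$ in the directions $0^\circ,\pm75^\circ$ have mutual distances greater than $1$. Move them slightly into $\Omega$. They are not all in $W$, so one is in $Z$, and its real part exceeds that of $p$ by at least $0.2$. Thus $Z$ is unbounded, and in particular it meets $O$.

Since $O$ is open and connected, any two points of $O\cap\Omega$ are joined by a sequence of steps of length less than $1$ within $O\cap\Omega$. As $O$ misses $W$, we get $O\cap\Omega\subseteq Z$. So at least three of the $a_j$ are in $Z$. Then three of five unit vectors with sum zero converge to $z$, which is impossible.

\emph{Step 2: tangencies are preserved on a dense set.}
The countable group $S=\Lambda+\ii\Lambda$ contains $1,\sqrt3,\ii,\sqrt3\,\ii$, so it is dense in $\C$. Fix a direction $e$ that is perpendicular to no twelfth root of unity.

Let $h$ be any function from a subset of $\R$ to a space with a countable base. For each basic open set $U$, only countably many points of $h^{-1}(U)$ are isolated in $h^{-1}(U)$ from the left or from the right. So for all but countably many $t$, the value $h(t)$ is a limit of values $h(t_m)$ with $t_m\uparrow t$, and also of values with $t_m\downarrow t$. Apply this to the functions $h(t)=\phi(s+te)$ for $s\in S$. We obtain one $t$ that has this property for all $s\in S$, and for which $S':=S+te\subseteq\Omega$.

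Suppose that $p,q\in S'$ differ by a twelfth root of unity. The second line of~\eqref{eq:limit} applies to them. Approaching $p$ parallel to $e$, from the side on which the distance to $q$ is less than $1$, gives the opposite inequality. So $d(c_p,c_q)=\rho_p+\rho_q$. The two caps are not complementary, since other caps miss both. They are therefore tangent.

\emph{Step 3: $\phi$ is a M\"obius map on $S'$.}
Let $L\subseteq S'$ be a translate of $\Lambda$ or of $\ii\Lambda$. The caps $\phi(p)$, $p\in L$, are disjoint and have all the tangencies of the triangular lattice. They have no others, since tangency graphs of disjoint caps are planar and adding an edge to the triangular lattice destroys planarity. By Theorem~\ref{thm:hex} there is a M\"obius map $T_L$ with $\phi(p)=T_LD_p$ for $p\in L$. Fix one such translate $L_0$, and replace each $N_Q$ by $T_{L_0}^{-1}N_Q$. Then $T_{L_0}$ becomes the identity.

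Given $q\in S'$, let $p$ be a nearest point of $L_0$, so that $|p-q|\le1/\sqrt3$. The closure of $\phi(q)$ meets the closure of $D_p$. Also, the open cap $\phi(q)$ misses the closures of the $18$ disks of $L_0$ at lattice distance three from $p$, and these cover the boundary of a regular hexagon of side $3$ around $p$. So $\phi(q)$ lies inside this hexagon. It follows that $|T_L(q)-q|\le4$ for all $q\in L$. Hence $T_L$ fixes $\infty$ and is a similarity, and then it must be a translation.

Within $S'$, every translate of $\Lambda$ meets every translate of $\ii\Lambda$. So all the translations $T_L$ coincide, and $\phi(p)=D_p$ for all $p\in S'$.

\emph{Step 4: the contradiction.}
Since $N_Q$ is not a normalization, there are $x_Q\in X$ and $\tilde x_Q$ satisfying~\eqref{eq:same} such that $N_Q\tilde x_Q$ is not a disk within $\eta$ of $x_Q$. Along a further subnet, $x_Q=x$ is constant and $N_Q\tilde x_Q$ converges to a possibly degenerate cap. Let $K$ be the corresponding closed cap.

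For $p\in S'$, the set $K$ misses $D_p$ if $x$ misses $D_p$, and $K$ meets $\overline{D_p}$ if $x$ meets $D_p$. As $S'$ is dense, the disks of the first kind cover $\C\setminus\overline x$. Since $K$ is connected and contains a finite point, $K\subseteq\overline x$. Disks of the second kind approximate every unit disk externally tangent to $x$, so $K$ contains the boundary of $x$. Hence $K=\overline x$, contrary to the choice of $\tilde x_Q$.

\emph{Equal radii.}
Here we let $N_Q$ be a similarity that takes $\phi_Q(a_1)$ to $D_{a_1}$. Every $p\in\Omega$ is joined to $a_1$ by a fixed path in the intersection graph once $Q$ is large. So the centre of $N_Q\phi_Q(p)$ stays bounded, each $\phi(p)$ is a unit disk, and Step~1 is not needed. In Step~3, the map $T_{L_0}$ sends arbitrarily distant unit disks to unit disks, so it fixes $\infty$ and is a similarity. The rest is unchanged.
\end{proof}

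\subsection{Segments}

We use the following special case of Theorem~2 of~\cite{GP}.

\begin{theorem}[Goaoc and Padrol~\cite{GP}]\label{thm:GP}
Let $P\subseteq\R^2$ be a finite set of at least three points, no three collinear, and let $\delta>0$. There is a finite set $\hat P\supseteq P$, again with no three points collinear, with the following property. If a map $p\mapsto\tilde p$ preserves the orientation of every triple of $\hat P$, then some invertible affine map $T$ satisfies $\norm{T\tilde p-p}\le\delta$ for all $p\in P$.
\end{theorem}

The next lemma is a small case of the order forcing of Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM}. We prove it in the form that we need. Two segments \emph{cross} if they are not parallel and share an interior point.

\begin{lemma}\label{lem:between}
Let the segments $a,b,c$ cross a segment $s$ at distinct points, in this order. One can add finitely many segments, creating only stable pairs, so that in every realization of the resulting graph the sets $\tilde a\cap\tilde s$, $\tilde b\cap\tilde s$, $\tilde c\cap\tilde s$ are pairwise disjoint and the second lies between the other two.
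\end{lemma}

\begin{proof}
Suppose first that $a,b,c$ are pairwise disjoint. A thin neighbourhood of $a\cup b\cup c\cup s$ is a topological disk. Two routes pass through it and cross once: one along $b$, and one along $a$, $s$ and $c$. Since $K_{3,3}$ can be drawn with a single crossing, we can complete these routes, outside the neighbourhood, to a polygonal drawing of $K_{3,3}$ with no further crossing. Trace the new part of the drawing by short segments, each crossing its neighbours.

The resulting intersection graph consists of the edge $sb$ and a graph $H$, obtained by subdividing every edge of $K_{3,3}$, in which $s$ is adjacent only to $a$ and $c$. The graph $H$ is not a segment graph, because a realization would yield a plane drawing of $K_{3,3}$ (Sinden~\cite{Sinden}). But if $\tilde b\cap\tilde s$ were not between the other two sets, then shortening $\tilde s$ to the piece from $\tilde a$ to $\tilde c$ would realize $H$.

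In general, add four tiny segments $m_0,\dots,m_3$ so that $s$ is crossed in the order $m_0,a,m_1,b,m_2,c,m_3$. Apply the first case to $(m_0,m_1,m_2)$, $(m_1,m_2,m_3)$, $(m_0,a,m_1)$, $(m_1,b,m_2)$ and $(m_2,c,m_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for segments]
All choices below are made generically, so that every added segment forms a stable pair with every member of $X$.

For each $x\in X$ add two \emph{stoppers}: segments that cross the line of $x$ beyond its two ends, at distance less than $\eta/2$ from them. Let $\mathcal A$ consist of $X$ and the stoppers. For small enough $\delta>0$ the following holds.
\begin{itemize}
\item[($*$)] Replace each of $x$ and its two stoppers by a segment that passes within $2\delta$ of both its endpoints. If the replacement of $x$ misses the other two, then it is within $\eta$ of $x$.
\end{itemize}
For each endpoint of each $A\in\mathcal A$, choose a \emph{marked pair} of points within $\delta$ of that endpoint, such that the segment joining them crosses $A$. Let $P$ be the set of marked points, and let $\hat P$ be given by Theorem~\ref{thm:GP}. We may perturb $\hat P\setminus P$ slightly, as this changes no orientation.

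Choose a set $\Lc$ of lines, no two parallel and no three concurrent, such that:
\begin{itemize}
\item the line through each marked pair is in $\Lc$;
\item each point of $\hat P$ is a vertex of $\Lc$, that is, it lies on two of the lines;
\item for each triple $p,q,r$ of $\hat P$, some three lines bound a triangle with respect to which the barycentric coordinates of $p,q,r$ have signs $(+,-,-)$, $(-,+,-)$, $(-,-,+)$.
\end{itemize}
For the last condition, shrink the triangle $pqr$ about its centroid and perturb its sides. Cut the lines down to long segments that contain all relevant crossings. Apply Lemma~\ref{lem:between} to every three members of $\Lc$ along every fourth. For each marked pair, apply it also along the line through the pair, to the segment $A$ and the two other lines through the marked points. Let $\B$ consist of all the segments that we have added to $X$.

Consider a realization of $\B$. No three of the segments $\tilde\ell$, $\ell\in\Lc$, have a common point. No two are collinear: otherwise a third would meet their line twice and lie on it, and three pairwise intersecting intervals have a common point. So they span an arrangement $\tilde\Lc$ with the same order of crossings along each line as $\Lc$, up to reversal.

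These orders determine whether a line separates two vertices not on it: walk from one to the other along at most two lines and count the crossings. They also determine whether the orientation of the triangle bounded by $\ell_1,\ell_2,\ell_3$ changes when $\ell_3$ is replaced by $\ell_4$. Indeed it changes exactly when $\ell_1\cap\ell_2$ separates the crossings with $\ell_3$ and $\ell_4$ on just one of $\ell_1,\ell_2$. After a reflection if necessary, all triangles of $\tilde\Lc$ are therefore oriented as in $\Lc$.

For $p\in\hat P$ let $\tilde p$ be the corresponding vertex of $\tilde\Lc$. For a triple $p,q,r$, form the matrix of barycentric coordinates of $\tilde p,\tilde q,\tilde r$ with respect to the triangle assigned to the triple. It has row sums $1$ and negative entries off the diagonal. So it is strictly diagonally dominant with positive diagonal, and its determinant is positive. The same holds for $p,q,r$ in $\Lc$. Hence $p\mapsto\tilde p$ preserves all orientations. Let $T$ be the map given by Theorem~\ref{thm:GP}.

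If $\tilde x$ satisfies~\eqref{eq:same}, then together with the $\tilde B$ it realizes the graph of $\B\cup\{x\}$. Let $A$ be $x$ or one of its stoppers. By Lemma~\ref{lem:between}, $\tilde A$ meets $[\tilde p,\tilde q]$ for both marked pairs $p,q$ of $A$. So $T\tilde A$ passes within $2\delta$ of both endpoints of $A$, and ($*$) finishes the proof.
\end{proof}

\section{The lower bounds for bounded bandwidth}\label{sec:bw}

A \emph{track} is an infinite family of objects in which each member has an integer \emph{level} and a set of \emph{parents}, subject to the following conditions.
\begin{itemize}
\item[\bf(T-1)] Each level is finite and non-empty. Some translation preserves the family and the parent relation, and increases all levels by the same positive amount.
\item[\bf(T-2)] If $y$ is a parent of $x$, then $(x,y)$ is a contact, and the level of $y$ is smaller than that of $x$ by at least $1$ and at most $5$.
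\item[\bf(T-3)] As $y$ runs over the parents of $x$, the gradients of $g(\cdot,y)$ at $x$ form a basis of the parameter space.
\end{itemize}

The \emph{disk track} consists of the unit disks $[i,j]$ with centre $(i/5,j/5)$, where $i\in\Z$ and $j\in\{0,3,4,7\}$. The disk $[i,j]$ has level $i$. Its parents are
\[ [i-5,j],\qquad[i-4,j\pm3],\qquad[i-3,j\pm4], \]
where in each case exactly one sign gives a member of the track. The gradients in (T-3) are $(-e,-1)$ for three distinct unit vectors $e$. They are independent because three points of a circle are never collinear.

The \emph{segment track} has a pin from $p$ to $p+(0,\frac12)$, with tip $p$ and level $2i$, for each $p=(i,j)\in\Z\times\{0,1,2,3\}$. Its parents are the two rails $[p-3v,p+v]$, of level $2i-1$, where
\[ v\in\{(1,0),(1,-1)\}\ \text{ if }j\le1,\qquad v\in\{(1,0),(1,1)\}\ \text{ if }j\ge2. \]
The parents of such a rail are the pins with tips $p-v$ and $p-2v$. Condition (T-3) holds because the two parents of a pin are not parallel, and the two parents of a rail have different tips.

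Fix one of the two tracks. For the disk track we work in the setting of \emph{arbitrary} disks. Let $X_i$ be the set of members of levels $i-10,\dots,i+10$, and let $\B_i$ be an $\eta$-background for $X_i$. By (T-1) we can take the $\B_i$ to be translates of finitely many families, and all constants below can be chosen uniformly along the track. The constants $C$ will not depend on $\eta$, which is fixed last and is sufficiently small.

\paragraph{The construction.}
Let $k\ge5$. Start with $X_0\cup\dots\cup X_k$ and the backgrounds $\B_0,\dots,\B_k$. Whenever we add an object close to a member $x$, we take it so close that it has the same neighbours as $x$ in every $\B_i$ with $x\in X_i$.

Go through the members $x$ of levels $0,\dots,k$ in order of increasing level, and assign to each a small neighbourhood $U_x$ in the space of objects. For levels below $5$ nothing more is done. For higher levels we proceed as follows.
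\begin{enumerate}
\item For each parent $y$ of $x$, add objects $y^-,y^+\in U_y$ with $g(x,y^-)<0<g(x,y^+)$.
\item For each parent $y$, add objects $y',y''\in U_y$ and $w_y$ satisfying~\eqref{eq:alt}. Take $w_y$ so close to $x$ that it satisfies all the inequalities of step~1, for all the parents, in place of $x$.
\item Choose $U_x$ so small that each of its elements can replace $x$ in all the inequalities of steps~1 and~2.
\end{enumerate}
Steps~1 and~2 are possible by Lemma~\ref{lem:alt}, and on the disk track they use only unit disks. The \emph{cluster} $K_y\subseteq U_y$ consists of $y$ and all the objects $y^-,y^+,y',y''$ added for the various children of $y$.

Let $G$ be the intersection graph of all these objects. Each level accounts for a bounded number of them, and these lie within a bounded distance of the members of that level. So $G$ has $O(k)$ vertices, and numbering them by level shows that its bandwidth is bounded independently of $k$.

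\paragraph{The analysis.}
Take any realization of $G$, by disks of arbitrary radii or by segments. Let $T_i$ be a normalization for $\B_i$. For a member $x$ of level $i\in\{0,\dots,k\}$, let $\eps_x$ be the diameter of the set of parameters of the realized cluster $K_x$ after applying $T_i$. Then $\eps_x\le C\eta$.

\begin{lemma}\label{lem:change}
If $x$ has level $i\in\{5,\dots,k\}$ and $y$ is a parent of $x$, then after applying $T_i$ the realized cluster $K_y$ has diameter at most $C\eps_y$.
\end{lemma}

\begin{proof}
Let $j$ be the level of $y$, put $R=T_iT_j^{-1}$, and use coordinates centred at a member of level $i$. For every member $z$ of level $i-5,\dots,i+5$, the map $R$ takes an object within $\eta$ of $z$ to an object within $\eta$ of $z$. We claim that this forces $R$ to tend to the identity as $\eta\to0$. The lemma then follows, because the maps near the identity act smoothly on the parameters.

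For affine maps, it is enough to look at three non-collinear midpoints of pins. For M\"obius maps, three of the disks $z$ have disjoint closures. So $R$ takes three uniformly separated points to three uniformly separated points, and it stays in a compact set of maps. Any limit fixes all the disks $z$, and hence their points of tangency. These do not lie on one circle or line, so the limit is the identity.
\end{proof}

\begin{lemma}\label{lem:square}
There is a constant $C_0$ such that every member $x$ of level $i\in\{5,\dots,k\}$ satisfies $\eps_x\le C_0\eps^2$, where $\eps$ is the maximum of $\eps_y$ over the parents $y$ of $x$.
\end{lemma}

\begin{proof}
In this proof each letter stands for the realized object after applying $T_i$, and $y^\pm,y',y'',w_y$ are the objects added for $x$. Consider the map
\[ \Phi(u)=\big(g(u,y'):y\text{ a parent of }x\big). \]
By (T-3), on a ball of radius $C\eta$ around the original parameter of $x$, the derivative of $\Phi$ is within $O(\eta)$ of a fixed invertible matrix. So on that ball
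\begin{equation}\label{eq:inverse}
\norm{u-v}\le C\norm{\Phi(u)-\Phi(v)}.
\end{equation}

Let $u$ be an element of $K_x$ or one of the objects $w_y$. For every parent $y$, it meets $y^-$ and misses $y^+$. Since $y^-,y^+,y'\in K_y$, Lemma~\ref{lem:change} gives $|g(u,y')|\le C\eps$. So by~\eqref{eq:inverse}, all these objects $u$ are within $C\eps$ of each other.

Now let $u\in K_x$. For every parent $y$, Lemma~\ref{lem:product} applies and gives
\[ |g(u,y')|\le C\norm{u-w_y}\norm{y'-y''}\le C\eps^2. \]
A second use of~\eqref{eq:inverse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bwD} and~\ref{thm:bwS}]
Fix $\eta$ so small that $C_0\eps_x\le\frac12$ always holds. By Lemma~\ref{lem:square} and induction, a member $x$ of level $i$ has $C_0\eps_x\le2^{-2^{\lfloor i/5\rfloor}}$.

Suppose that the realization consists of integer objects in $[-M,M]^2$. Let $x$ have level $k$ and let $y$ be a parent of $x$. Since $x$ meets $y^-$ but not $y^+$, Lemmas~\ref{lem:grid} and~\ref{lem:change} give $M^{-2}\le C\eps_y$. Hence $M=2^{2^{\Omega(k)}}$. Given a large $n$, take the largest $k$ for which $G$ has at most $n$ vertices, and add isolated vertices.
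\end{proof}

\section{The lower bound for unit disk graphs}\label{sec:UDG}

In this section and the next we identify a disk with its parameter. For $u=(u^c,u^r)\in\R^2\times\R$ and a unit vector $e$, put $L_e(u)=\langle u^c,e\rangle+u^r$. Let $A,B$ be disks whose centres are at least $\frac12$ apart, and let $e$ point from the centre of $A$ to that of $B$. Taylor's formula gives, for small $u,v$,
\begin{equation}\label{eq:taylor}
g(A+u,B+v)-g(A,B)=-L_e(u)-L_{-e}(v)+O(\norm u^2+\norm v^2).
\end{equation}
We first show that a bounded number of disks can prescribe the direction of a displacement, however short it is.

\begin{lemma}\label{lem:probe}
Let $x$ be a unit disk and let $|u^r|<\norm{u^c}$. There are $\eta_1>0$ and a finite non-empty set $E$ of unit vectors, with $L_e(u)\ne0$ for $e\in E$, such that the following holds. Let $y_e$ be the unit disk touching $x$ in direction $e$. Suppose that $\hat x,\hat p$ are within $\eta_1$ of $x$, and that for each $e\in E$ some disk within $\eta_1$ of $y_e$
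\begin{itemize}
\item meets $\hat p$ but not $\hat x$, if $L_e(u)>0$;
\item meets $\hat x$ but not $\hat p$, if $L_e(u)<0$.
\end{itemize}
Then $v=\hat p-\hat x$ is non-zero, and $v/\norm v$ is within $1/100$ of $u/\norm u$.
\end{lemma}

\begin{proof}
The function $e\mapsto L_e(u)$ changes sign at exactly two points of the circle. If $L_e(u)L_e(w)\ge0$ for all $e$, then $L_e(w)$ vanishes at these two points, so $w$ is a multiple of $u$, and the multiple is non-negative. By compactness there are therefore a finite set $E$ and $\kappa>0$ such that every unit vector $w$ at distance at least $1/100$ from $u/\norm u$ has $\sgn(L_e(u))L_e(w)\le-\kappa$ for some $e\in E$.

On the other hand, the hypothesis and~\eqref{eq:taylor} give $v\ne0$ and $\sgn(L_e(u))L_e(v)\ge-C\eta_1\norm v$ for all $e\in E$. Take $\eta_1<\kappa/C$.
\end{proof}

We call the disks $y_e$ the \emph{probes} for $(x,u)$.

\begin{lemma}\label{lem:UDGlb}
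$\log\fUDG(n)=\Omega(2^n)$.
\end{lemma}

\begin{proof}
\emph{The frame.} Let $x_0,x_1,x_2$ be mutually tangent unit disks in counterclockwise order. Indices of frame objects are read modulo $3$. Let $e_j$ be the unit vector from the centre of $x_j$ to that of $x_{j+1}$, and let $n_j$ be $e_j$ turned counterclockwise by $\pi/2$. Then
\begin{equation}\label{eq:turn}
-e_j=\tfrac12e_{j+1}+\tfrac{\sqrt3}2n_{j+1}.
\end{equation}
Let $q_j,q_j',z_j$ be the unit disks that touch $x_j$ in the directions obtained by turning $e_j$ clockwise by $\pi/3$, $2\pi/3$ and $\pi$. Put $u_j=(n_j,0)$. The \emph{frame} consists of the disks $x_j,q_j,q_j',z_j$ and the probes for $(x_j,u_j)$, for $j=0,1,2$. Disks with different names are different vertices, even if they coincide. Add an $\eta$-background for the frame, in the setting of equal radii, where $\eta$ is a small constant.

\emph{The sequence.} For $i=1,\dots,k$ in turn add the unit disk $p_i=x_i+t_iu_i$, where $t_i>0$ is small. It has positive gap to both $z_i$ and $x_{i+1}$. It has negative gap to a probe $y_e$ for $(x_i,u_i)$ if $L_e(u_i)>0$, and positive gap otherwise. By taking $t_{i+1}$ small enough compared with $t_i$ we ensure that
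\begin{itemize}
\item[\bf(U-1)] $p_i$ misses $p_{i+1}$ and $z_i$.
\end{itemize}

Finally we perturb the frame, so slightly that its relations to the background and the signs of the gaps just listed do not change. Shrink the triangle of centres of $x_0,x_1,x_2$ to side $1-\delta$. Place the centres of $q_j,q_j',z_j$ at distance $1-\delta$ from that of $x_j$, in the directions obtained by turning $e_j$ clockwise by $\theta,2\theta,3\theta$, where $\theta=\pi/3+2\delta$. For small $\delta>0$ we have $2(1-\delta)\sin(\theta/2)>1$, so that
\begin{itemize}
\item[\bf(U-2)] $x_j$ meets each of $x_{j+1},q_j,q_j',z_j$, and consecutive disks in this list are disjoint.
\end{itemize}
Move each probe $y_e$ for $(x_j,u_j)$ slightly, so that it meets $x_j$ exactly when $L_e(u_j)<0$. The intersection graph $G$ has $k+O(1)$ vertices.

\emph{The analysis.} Take a realization of $G$ with equal radii, normalize it by a similarity, and denote the resulting disks by hats. Put
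\[ v_i=\hat p_i-\hat x_i,\qquad\ell_i=\norm{v_i}\le C\eta. \]
By Lemma~\ref{lem:probe}, $\ell_i>0$ and $v_i/\ell_i$ is within $1/100$ of $u_i/\norm{u_i}$. Let $\hat e_i$ and $\hat f_i$ be the unit vectors from the centre of $\hat x_i$ to those of $\hat x_{i+1}$ and $\hat z_i$.

Since $g(\hat p_i,\hat p_{i+1})\ge0>g(\hat x_i,\hat x_{i+1})$, formula~\eqref{eq:taylor} gives
\[ L_{\hat e_i}(v_i)+L_{-\hat e_i}(v_{i+1})\le C(\ell_i^2+\ell_{i+1}^2). \]
By~\eqref{eq:turn} and the direction of $v_{i+1}$ we have $L_{-\hat e_i}(v_{i+1})\ge\ell_{i+1}/50$. So for small $\eta$,
\begin{equation}\label{eq:step}
\ell_{i+1}/100\le-L_{\hat e_i}(v_i)+C\ell_i^2.
\end{equation}
Likewise $g(\hat p_i,\hat z_i)\ge0>g(\hat x_i,\hat z_i)$ gives $L_{\hat f_i}(v_i)\le C\ell_i^2$. As $v_i^r=0$, the two inequalities combine to
\[ \ell_{i+1}/100\le-\langle v_i^c,\hat e_i+\hat f_i\rangle+C\ell_i^2. \]

Any two consecutive disks in the list in (U-2) subtend an angle greater than $\pi/3$ at the centre of $\hat x_i$, because this angle is opposite the strictly longest side of the triangle of centres. So $\hat f_i$ is $\hat e_i$ turned clockwise by $\pi+\alpha$, with $0<\alpha\le C\eta$. Then $\hat e_i+\hat f_i$ is a positive multiple of a vector close to $n_i$, and the inner product above is positive.

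We conclude that $\ell_{i+1}\le C_0\ell_i^2$ for an absolute constant $C_0$. For small $\eta$ this gives $C_0\ell_k\le2^{-2^{k-1}}$. A probe meets exactly one of $\hat p_k,\hat x_k$. So by Lemma~\ref{lem:grid}, an integer realization in $[-M,M]^2$ has $M^{-2}\le C\ell_k$, that is, $\log M=\Omega(2^k)$.
\end{proof}

\section{The lower bound for disk graphs}\label{sec:DG}

The last proof used equal radii in two places: to have $v_i^r=0$, and to bound the angles. We avoid the first by moving $z_j$ to the other side of $x_j$. We avoid the second by letting the displacements alternate between two directions.

\begin{lemma}\label{lem:DGlb}
$\log\fDG(n)=\Omega(2^n)$.
\end{lemma}

\begin{proof}
Keep $x_j,e_j,n_j$ from the previous proof. Now let $z_j$ be the disk of radius $1$ that touches $x_j$ in direction $e_j$, so that $z_j\supseteq x_{j+1}$. Put
\[ u_i=\big((-1)^in_i-2e_i,\ 2\big). \]
This sequence has period six, and $|u_i^r|<\norm{u_i^c}$ and $\norm{u_i}=3$. The frame consists of the $x_j$, the $z_j$ and the probes for the six pairs $(x_i,u_i)$. Add an $\eta$-background for it, in the setting of arbitrary disks.

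For $i=1,\dots,k$, obtain the centre of $p_i$ by moving the centre of $x_i$ by $tu_i^c$, where $t=t_i>0$ is small. The distances from this point to $z_i$ and to $x_{i+1}$ are
\[ \sqrt{(\tfrac32+2t)^2+t^2}-1\ <\ \sqrt{(1+2t)^2+t^2}-\tfrac12, \]
and both are $\frac12+2t+O(t^2)$. Give $p_i$ a radius strictly between them. Then $p_i=x_i+tu_i+O(t^2)$, so its gaps to the probes for $(x_i,u_i)$ have the same signs as before. With $t_{i+1}$ small enough compared with $t_i$, we have
\begin{itemize}
\item[\bf(D-1)] $p_i$ meets $z_i$ and misses $p_{i+1}$.
\end{itemize}
Finally enlarge the $x_j$ very slightly, and shrink the $z_j$ by a little more, so that
\begin{itemize}
\item[\bf(D-2)] $x_j$ meets $x_{j+1}$ and misses $z_j$.
\end{itemize}
Adjust the probes as before. The intersection graph has $k+O(1)$ vertices.

Normalize an arbitrary realization by a M\"obius map, and define $v_i,\ell_i,\hat e_i,\hat f_i$ as before. Lemma~\ref{lem:probe} again applies. By~\eqref{eq:turn} we have $L_{-e_i}(u_{i+1})\ge1-\sqrt3/2$. Since $(1-\sqrt3/2)/3-\sqrt2/100>1/50$, inequality~\eqref{eq:step} still holds. This time $g(\hat p_i,\hat z_i)<0\le g(\hat x_i,\hat z_i)$, so $L_{\hat f_i}(v_i)\ge-C\ell_i^2$. When we combine the two inequalities the radius terms cancel, and we get
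\begin{equation}\label{eq:step2}
0<\ell_{i+1}/100\le\langle v_i^c,\hat f_i-\hat e_i\rangle+C\ell_i^2\qquad(1\le i<k).
\end{equation}

The unit vectors $\hat e_i,\hat f_i$ are both within $C\eta$ of $e_i$, and their difference is perpendicular to their sum. So $\hat f_i-\hat e_i=\alpha_i\hat n_i$, where $|\alpha_i|\le C\eta$ and $\hat n_i$ is a unit vector within $C\eta$ of $n_i$. Both $\alpha_i$ and $\hat n_i$ depend only on $i$ modulo $3$. In particular~\eqref{eq:step2} gives $\ell_{i+1}\le C\eta\ell_i\le\ell_i$.

Let $i\le k-4$, and choose $m\in\{i,i+3\}$ with $(-1)^m\alpha_i\le0$. The direction of $v_m$ gives $(-1)^m\langle v_m^c,\hat n_m\rangle\ge\ell_m/4$. So~\eqref{eq:step2}, applied at $m$, yields
\[ 0<-|\alpha_i|\ell_m/4+C\ell_m^2, \]
and therefore $|\alpha_i|\le C\ell_m\le C\ell_i$. Now~\eqref{eq:step2}, applied at $i$, gives $\ell_{i+1}\le C_0\ell_i^2$. Thus $C_0\ell_{k-3}\le2^{-2^{k-4}}$ for small $\eta$, and Lemma~\ref{lem:grid} finishes the proof as before.
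\end{proof}

\section{The lower bound for segment graphs}\label{sec:SEG}

For segments we multiply two earlier small quantities, instead of squaring one. Each multiplication costs two vertices.

\begin{lemma}\label{lem:SEGlb}
$\log\fSEG(n)=\Omega(2^{n/5})$.
\end{lemma}

\begin{proof}
Fix a triangle $E_1E_2E_3$ with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$. Let $S_i$ be a rail on the line $\lambda_i=0$ that extends beyond both vertices. Take six pins, parallel to no side, with their tips at the vertices and at the midpoints of the sides. Fix an $\eta$-background for these nine segments. Every pin below is a small translate of one of the six, and we name it by its tip.

Give the integers $m=1,2,\dots$ the \emph{types}
\[ (1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2), \]
repeated with period six. When the type is $(i,j)$ we write $h$ for the third index. By inspection, if $m\ge6$ has type $(i,j)$, then one of $m-1,m-5$ has type $(i,h)$ and the other has type $(h,j)$. Call these two numbers $m'$ and $m''$, respectively.

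Let $a_1=\dots=a_5>0$ be small, and put $a_m=a_{m-1}a_{m-5}/8$ for $6\le m\le k$. For $m\le k$ of type $(i,j)$, let $R_m$ be a rail close to $S_i$ on the zero line of
\[ \psi_m=\lambda_i-a_m\lambda_j+\beta\lambda_h. \]
For $m\ge6$ let $P_m$ be the point near $E_j$ with $\lambda_i/\lambda_h=a_{m'}/2$ and $\lambda_h/\lambda_j=a_{m''}/2$. If $\beta>0$ is small enough, then
\begin{itemize}
\item[\bf(S-1)] at $P_m$ we have $\lambda_i>0$, $\psi_{m'}<0$, $\psi_{m''}<0$ and $\psi_m>0$.
\end{itemize}
Moreover $\psi_m$ is positive at $E_h$ and negative at the midpoint of $E_jE_h$. So for each type $(i,j)$ there are points $V_{ij}$ near $E_h$ and $W_{ij}$ near that midpoint such that, for all $m\le k$ of this type,
\begin{itemize}
\item[\bf(S-2)] at $V_{ij}$ we have $\lambda_i<0<\lambda_j$ and $\psi_m>0$;
\item[\bf(S-3)] at $W_{ij}$ we have $\psi_m<0<\lambda_i$.
\end{itemize}
Let $G$ be the intersection graph of the background, the rails $S_i,R_m$ and the pins $P_m,V_{ij},W_{ij}$. It has $2k+O(1)$ vertices.

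Take any realization of $G$ and normalize it. From now on $\lambda_1,\lambda_2,\lambda_3$ are the barycentric coordinates defined by the lines of the realized $S_1,S_2,S_3$. The realized $R_m$ lies on the zero line of
\[ \psi_m=\lambda_i-\alpha_m\lambda_j+\beta_m\lambda_h \]
for some real $\alpha_m,\beta_m=O(\eta)$. Near a contact the graph records the weak sign of the gap. So (S-1)--(S-3) hold at the realized tips, with weak inequalities.

From (S-2) we get $\beta_m\ge\mu\alpha_m$, where $\mu\in[0,\frac14]$ is the value of $\lambda_j/\lambda_h$ at $V_{ij}$. From (S-3) we get $\beta_m\le\nu\alpha_m$, where $\nu\in[\frac12,2]$ is its value at $W_{ij}$. Since $\mu<\nu$, it follows that $\alpha_m\ge0$, and then $0\le\beta_m\le2\alpha_m$.

At $P_m$, condition (S-1) now gives $\lambda_i\le\alpha_{m'}\lambda_h$ and $\lambda_h\le\alpha_{m''}\lambda_j$, and also
\[ \alpha_m\lambda_j\le\lambda_i+\beta_m\lambda_h\le(\alpha_{m'}+2\alpha_m)\alpha_{m''}\lambda_j. \]
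For small $\eta$ all the $\alpha_m$ are at most $\frac14$, so $2\alpha_m\le(2\alpha_{m-1})(2\alpha_{m-5})$. The number $\rho=2^{2/5}$ satisfies $\rho^{-1}+\rho^{-5}>1$. By induction, $2\alpha_m\le2^{-\rho^{m-5}}$ for all $m\le k$.

Let $k$ have type $(i,j)$. The parameters of the realized $R_k$ and $S_i$ differ by $O(\alpha_k)$, and the pin $W_{ij}$ meets exactly one of these rails. By Lemma~\ref{lem:grid}, an integer realization in $[-M,M]^2$ has $\log M=\Omega(2^{2k/5})$. Taking $k=n/2-O(1)$ proves the lemma.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:ub}

We use the quadratic case of the main estimate of~\cite{JPT}. Their Theorem~1 states it with $4^N$ in place of $3^N$, up to polynomial factors. The form below is the bound of their Proposition~10, as applied in their proof of Theorem~1: for degree two, the quantities $M_1,M_2,M_3$ there are at most $\max_s\binom Ns2^s\le3^N$.

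\begin{lemma}[\cite{JPT}]\label{lem:JPT}
Let $K\subseteq\R^N$, $N\ge2$, be a non-empty compact set defined by $m$ weak polynomial inequalities of degree at most two, with integer coefficients bounded by an absolute constant. If the maximum of a coordinate over $K$ is positive, then it is at least $\exp(-O(3^NN\log(N+m)))$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:UDG}, \ref{thm:DG} and~\ref{thm:SEG}]
The lower bounds are Lemmas~\ref{lem:UDGlb}, \ref{lem:DGlb} and~\ref{lem:SEGlb}. For the upper bounds we round a solution with large slack, as in~\cite{GPS,MM}.

A (unit) disk graph has a realization without external tangencies, obtained by shrinking all radii slightly. Record the signs of the radii and of the polynomials $\norm{c-c'}^2-(r+r')^2$. A segment graph has a realization in which no three endpoints are collinear~\cite[section~7]{MM}. Record the signs of the orientation determinants of the endpoints.

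In each case we obtain a solvable system of $O(n^3)$ strict homogeneous inequalities $F>0$ of degree at most two, all of whose solutions realize the graph. The number of variables is $2n+1$ for unit disks, $3n$ for disks and $4n$ for segments.

Add a variable $s$, replace each inequality by $F\ge s$, and restrict all variables to $[-1,1]$. The maximum $s^*$ of $s$ is positive. By Lemma~\ref{lem:JPT}, $\log(1/s^*)$ is at most $9^{n+o(n)}$, $27^{n+o(n)}$ and $81^{n+o(n)}$, respectively.

Each $F$ involves at most six variables and has bounded coefficients. So for some integer $M=O(1/s^*)$, rounding an optimal solution to multiples of $1/M$ keeps every $F$ positive. Scaling by $M$ gives an integer realization in $[-2M,2M]^2$.
\end{proof}

\end{document}
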